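\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\EW}{\text{EW}}

\begin{document}

\title{Gauge-independent electroweak phase transition in the standard model with a real singlet scalar: two loops without the high-temperature expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the two-step electroweak phase transition in the standard model with a $Z_2$-symmetric real scalar. We obtain the free energies of both phases at two loops, with thermal resummation and with the exact dependence on the $W$, $Z$, top and scalar masses. The result is finite and exactly independent of the gauge parameter, and it needs no Nambu-Goldstone resummation. Power counting in a generic coupling $g$ shows that the critical temperature $T_C$ and the gauge-invariant ratio $v_C/T_C$ have relative errors, including the scale dependence, of $\Or(g^3T_C/v_C)$ throughout $1\lesssim v_C/T_C\lesssim1/g$. Resummed one-loop calculations have errors of $\Or(g^2)$. The existing gauge-independent two-loop calculations rely on the high-temperature expansion, and their error grows to $\Or(1)$ at the upper end of this range, where ours is $\Or(g^4)$.
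\end{abstract}

\maketitle

\section{Introduction}

Electroweak baryogenesis~\cite{ewbg} can account for the baryon asymmetry of the Universe only if the electroweak phase transition (EWPT) is strongly first order. For the measured Higgs mass, the standard model (SM) has a crossover~\cite{lattice}. A real singlet scalar with a $Z_2$ symmetry is enough to change this. The Universe can first enter a phase in which the singlet condenses, and then cross a tree-level barrier into the electroweak (EW) phase~\cite{rSM}. The strength of the second step is measured by $v_C/T_C$, where $v_C$ is the Higgs vacuum expectation value at the critical temperature $T_C$.

Predictions of this ratio depend on the gauge parameter $\xi$ and on the renormalization scale $\bar\mu$. Chiang, Li and Senaha~\cite{CLS} compared the usual one-loop calculations with two gauge-independent ones, based on the high-temperature (HT) potential and on the $\Or(\hbar)$ Patel-Ramsey-Musolf (PRM) scheme~\cite{PRM}. They found qualitative agreement, an effect of about 1\% from Nambu-Goldstone (NG) resummation, and scale uncertainties above 10\% in $v_C/T_C$. They concluded that the $\Or(\hbar^2)$ and daisy corrections are needed. A wider survey is given in Ref.~\cite{Athron}.

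Most of the later progress rests on dimensional reduction to a three-dimensional (3d) theory~\cite{DR}. Two-loop terms cancel the leading scale dependence~\cite{GT21} and have been computed for this model~\cite{NST,xSM2}. A strict expansion about the minima of the thermally corrected potential makes such calculations gauge independent~\cite{Laine,EL,STW}. Two-loop results agree with 3d lattice simulations for strong transitions~\cite{NRX}, and three loops are known for radiatively induced transitions~\cite{EST}. All of these works expand in the masses over the temperature. Since the masses grow with $v_C$, this expansion deteriorates as the transition gets stronger (see, {\it e.g.}, Ref.~\cite{BCGS}).

The expansion is avoided in Refs.~\cite{noHT,LMN,NPST,GRS} and in methods based on gap equations~\cite{gap}. The closest work to ours is that of Laine, Meyer and Nardini~\cite{LMN} on the inert doublet model. Their two-loop potential is computed in the Feynman gauge without hypercharge, and their resummation leaves higher-order divergences that are removed by hand. Navarrete {\it et al.}~\cite{NPST} add a resummed 3d contribution to the unresummed 4d potential and subtract the overlap. They demonstrate this in a model without gauge fields. The effective theories of Ref.~\cite{GRS} assume a quartic coupling of $\Or(g^4)$, which is a different regime from ours.

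In this paper we give a two-loop calculation for the singlet model that is resummed, exactly gauge independent and free of the high-temperature expansion. To our knowledge, these three properties have not been achieved together before. We carry out the $\hbar$ expansion about the minima of the HT potential, keeping the massive thermal functions. Debye screening is then added by a subtraction of the type used in Ref.~\cite{NPST}, applied to gauge-invariant free energies. All three gauge couplings and the top Yukawa coupling are retained.

Sec.~\ref{sec:model} sets up the model and the loop functions. Sec.~\ref{sec:ewpt} defines the scheme and gives the free energies. In Sec.~\ref{sec:results} we derive their accuracy and check them in several limits, and we conclude in Sec.~\ref{sec:conclusion}. The diagrams are reduced and renormalized in the appendices.

\section{Model}\label{sec:model}

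The potential of the Higgs doublet $H$ and the real singlet $S$ is
\begin{align}
V_0=-\mu_H^2H^\dagger H+\lambda_H(H^\dagger H)^2-\frac{\mu_S^2}{2}S^2+\frac{\lambda_S}{4}S^4+\frac{\lambda_{HS}}{2}H^\dagger HS^2 .
\end{align}
The U(1)$_Y$, SU(2)$_L$ and SU(3)$_C$ couplings are $g_{1,2,3}$. We write $g_Z^2=g_1^2+g_2^2$, $c_W=g_2/g_Z$, $s_W=g_1/g_Z$ and $e=g_2s_W$. Yukawa couplings other than $y_t$ are neglected. The inputs are the $\overline{\text{MS}}$ parameters at a reference scale $\bar\mu_0$, evolved to $\bar\mu$ with the two-loop renormalization group equations.

The HT potential is $V_0$ with $\mu_{H,S}^2$ replaced by $\hat\mu_{H,S}^2=\mu_{H,S}^2-\Sigma_{H,S}$, where
\begin{align}
\Sigma_H=\left(\frac{\lambda_H}{2}+\frac{\lambda_{HS}}{24}+\frac{3g_2^2+g_1^2}{16}+\frac{y_t^2}{4}\right)T^2,\qquad
\Sigma_S=\left(\frac{\lambda_S}{4}+\frac{\lambda_{HS}}{6}\right)T^2 .\label{Sigma}
\end{align}
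Its EW minimum has $2H^\dagger H=v^2\equiv\hat\mu_H^2/\lambda_H$ and $S=0$. Its singlet minimum has $H=0$ and $S^2=v_S^2\equiv\hat\mu_S^2/\lambda_S$. We denote squared masses at these minima by the names of the particles:
\begin{align}
\text{EW phase:}\quad&h=2\lambda_Hv^2,\quad S=\tfrac12\lambda_{HS}v^2-\hat\mu_S^2,\nonumber\\
&W=\tfrac14g_2^2v^2,\quad Z=\tfrac14g_Z^2v^2,\quad t=\tfrac12y_t^2v^2,\nonumber\\
\text{singlet phase:}\quad&s=2\lambda_Sv_S^2,\quad H=\tfrac12\lambda_{HS}v_S^2-\hat\mu_H^2 .\label{masses}
\end{align}
A massless boson is labeled by $0$ and a massless fermion by $f$.

We count $g_i^2$, $y_t^2$ and the quartic couplings as $g^2$, with fixed ratios and $\lambda_{HS}>2\sqrt{\lambda_H\lambda_S}$, so that the HT potential has a barrier. We consider transitions at which the quantities in Eq.~(\ref{masses}) are positive and of a common order $m^2$, with
\begin{align}
m\sim gv\gtrsim gT .\label{counting}
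\end{align}
Generic parameters give $m\sim gT_C$. The ratio $m/T_C$ grows as the two minima approach degeneracy at $T=0$.

Two sum-integrals in $D=4-2\epsilon$ dimensions will be needed. The first is the one-loop integral $\bm{J}_x$ of $1/(P^2+x)$. The second is the sunset $\bm{I}_{xyz}$ of three such propagators. The labels also fix the statistics. With $\kappa=1/(16\pi^2)$, we define finite functions $J$ and $I$ by
\begin{align}
\bm{J}_x&=J_x-\frac{\kappa x}{\epsilon},\nonumber\\
\bm{I}_{xyz}&=I_{xyz}+\frac{\kappa}{\epsilon}(J_x+J_y+J_z)-\frac{\kappa^2}{2}\left(\frac1{\epsilon^2}+\frac1\epsilon\right)(x+y+z).\label{poles}
\end{align}
Let $E_x=\sqrt{p^2+x}$ and $E_y=\sqrt{q^2+y}$, and let $\nu_x=\pm1/(e^{E_x/T}\mp1)$ for bosons and fermions, respectively. At $\epsilon=0$ one has (see, {\it e.g.}, Ref.~\cite{LMN})
\begin{align}
J_x&=\kappa x\left(\ln\frac{x}{\bar\mu^2}-1\right)+J_x^T,\qquad J_x^T=\int\frac{d^3p}{(2\pi)^3}\frac{\nu_x}{E_x},\\
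I_{xyz}&=\kappa^2I(x,y,z)+\sum_{\text{cyc}}\bigg[-\kappa J_x^T\int_0^1du\,\ln\frac{|uy+(1-u)z-u(1-u)x|}{\bar\mu^2}\nonumber\\
&\qquad+\int_{\sqrt x}^\infty\! dE_x\int_{\sqrt y}^\infty\! dE_y\,\frac{\nu_x\nu_y}{32\pi^4}
\ln\left|\frac{(z-x-y+2pq)^2-4E_x^2E_y^2}{(z-x-y-2pq)^2-4E_x^2E_y^2}\right|\bigg],
\end{align}
where $I(x,y,z)$ is the standard $\overline{\text{MS}}$ vacuum function~\cite{FJJ}. In particular, $J_0=T^2/12$ and $J_f=-T^2/24$. The fully massless sunset will occur only with a vanishing coefficient. We also use
\begin{align}
\Lambda_{xyz}&=x^2+y^2+z^2-2(xy+yz+zx),\nonumber\\
G_{xyz}&=\Lambda_{xyz}I_{xyz}+\sum_{\text{cyc}}(x+y-z)J_xJ_y,\nonumber\\
U_{xyz}&=(x+y-z)I_{xyz}+J_xJ_y-J_z(J_x+J_y).
\end{align}

\section{Electroweak phase transition}\label{sec:ewpt}

Let $\F=\sum_n\hbar^n\F_n(\mu_H^2,\mu_S^2;T)$ be the loop expansion of the free energy density about a tree-level minimum. The coefficient $\F_n$ contains all connected vacuum diagrams, including the reducible ones. By the Nielsen-Fukuda-Kugo identity~\cite{NFK}, each $\F_n$ is independent of $\xi$, at any temperature and for any mass parameters~\cite{PRM}.

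At high temperatures this expansion fails, because $\Sigma_{H,S}$ are comparable to $\mu_{H,S}^2$. We therefore write $\mu_{H,S}^2=\hat\mu_{H,S}^2+\hbar\Sigma_{H,S}$ everywhere, including the counterterms, as in optimized perturbation theory~\cite{OPT}. Expanding through $\hbar^2$ and setting $\hbar=1$ gives
\begin{align}
\F^{[2]}&=\Big[\F_0+(\F_1+\mathcal D\F_0)+\big(\F_2+\mathcal D\F_1+\tfrac12\mathcal D^2\F_0\big)\Big]_{\mu^2=\hat\mu^2},\label{scheme}
\end{align}
where $\mathcal D=\Sigma_H\,\partial/\partial\mu_H^2+\Sigma_S\,\partial/\partial\mu_S^2$. Each term is a derivative of a renormalized, $\xi$-independent function.

The reducible part of $\F_2$ in the EW phase is $-\tau^2/(2h)$, where $\tau$ is the one-loop tadpole. We also have $\mathcal Dv^2=\Sigma_H/\lambda_H$. The singlet phase is analogous, and our approximations to the two free energies are
\begin{align}
\F_{\EW}&=V_0(v,0)+V_1^{\EW}+V_2^{\EW}-\frac{(\tau-\Sigma_Hv)^2}{2h}-\frac{\Sigma_HJ_h+\Sigma_SJ_S}{2}+\R_{\EW},\label{FEW}\\
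\F_S&=V_0(0,v_S)+V_1^{S}+V_2^{S}-\frac{(\tau_S-\Sigma_Sv_S)^2}{2s}-\frac{4\Sigma_HJ_H+\Sigma_SJ_s}{2}+\R_S .\label{FS}
\end{align}
Here $V_0$ contains the original $\mu_{H,S}^2$. The terms $\R$, which we add to $\F^{[2]}$, describe Debye screening and are given below. With $\Delta\F=\F_{\EW}-\F_S$, we define
\begin{align}
\Delta\F(T_C)=0,\qquad v_C^2=-2\,\frac{\partial\Delta\F}{\partial\mu_H^2(\bar\mu_0)}\bigg|_{T=T_C}.\label{TCvC}
\end{align}
Thus $v_C^2/2$ is the jump of the gauge-invariant condensate $\langle H^\dagger H\rangle$ normalized at $\bar\mu_0$, as in Ref.~\cite{LMN}.

Any gauge may be used in Eq.~(\ref{scheme}). In the EW phase we take the unitary gauge. Its Jacobian is trivial in dimensional regularization, and it is reliable at finite temperature when the reducible diagrams of each order are kept (compare Ref.~\cite{ABV}). The one-loop terms are
\begin{align}
V_1&=\sum_xn_x\left[\frac{\kappa x^2}{4}\Big(\ln\frac{x}{\bar\mu^2}-c_x\Big)+T\!\int\!\frac{d^3p}{(2\pi)^3}\ln\big(1\mp e^{-E_x/T}\big)\right]-\frac{\pi^2n_*T^4}{90},\\
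\tau&=v\big(3\lambda_HJ_h+\tfrac12\lambda_{HS}J_S\big)+\frac{2W(3J_W+2\kappa W)+Z(3J_Z+2\kappa Z)-12tJ_t}{v},\\
\tau_S&=v_S(3\lambda_SJ_s+2\lambda_{HS}J_H).
\end{align}
The sum runs over the massive particles of the phase, with $n_h=n_S=n_s=1$, $n_H=4$, $n_W=6$, $n_Z=3$ and $n_t=-12$. The constant $c_x$ is $5/6$ for vectors and $3/2$ otherwise. The massless particles give $n_*=345/4$ in the EW phase and $411/4$ in the singlet phase.

The irreducible two-loop diagrams are computed in Appendix~\ref{app:red}. We omit the purely gluonic ones, which are equal in the two phases. Before renormalization, with $J$ and $I$ read as $\bm J$ and $\bm I$, they are
\begin{align}
V_2^{\EW}&=\tfrac34\lambda_HJ_h^2+\tfrac34\lambda_SJ_S^2+\tfrac14\lambda_{HS}J_hJ_S-3\lambda_H^2v^2I_{hhh}-\tfrac14\lambda_{HS}^2v^2I_{hSS}\nonumber\\
&\quad+2F_V(W)+F_V(Z)-\tfrac12g_2^2\big[c_W^2F_G(Z)+s_W^2F_G(0)\big]+F_t\nonumber\\
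&\quad+\big(4g_3^2+\tfrac43e^2\big)(Y_{t0}+5Y_{f0})+\tfrac92g_2^2Y_{fW}\nonumber\\
&\quad+g_Z^2\big(\tfrac38-s_W^2+\tfrac43s_W^4\big)Y_{tZ}+g_Z^2\big(\tfrac{21}8-5s_W^2+\tfrac{20}3s_W^4\big)Y_{fZ},\label{V2EW}\\
V_2^{S}&=6\lambda_HJ_H^2+\tfrac34\lambda_SJ_s^2+\lambda_{HS}J_HJ_s-3\lambda_S^2v_S^2I_{sss}-\lambda_{HS}^2v_S^2I_{sHH}\nonumber\\
&\quad+\tfrac12(3g_2^2+g_1^2)\big[2HI_{HH0}+\tfrac12J_H^2+(D-2)J_HJ_0\big]+6y_t^2U_{ffH}\nonumber\\
&\quad+\tfrac32(D-2)^2g_2^2J_0^2+(9g_2^2+5g_1^2+24g_3^2)Y_{f0},\label{V2S}
\end{align}
where
\begin{align}
v^2F_V(x)&=(D-1)\big(\tfrac12xJ_xJ_h-x^2I_{xxh}\big)-\tfrac14G_{xxh},\nonumber\\
F_G(z)&=\frac{z-4W}{4W^2}G_{WWz}+(D-1)\bigg[\Big(\frac{2z^2}{W}-7z-4W\Big)I_{WWz}\nonumber\\
&\qquad+2\Big(1-\frac zW\Big)J_W(J_W-J_z)-(D-3)(J_W^2+2J_WJ_z)\bigg],\nonumber\\
Y_{xz}&=(D-2)(J_x^2-2J_xJ_z-zI_{xxz})-4xI_{xxz},\nonumber\\
v^2F_t&=3t\big[(4t-h)I_{tth}+(D-1)ZI_{ttZ}+2J_t(J_t-J_h+2J_W)\big]\nonumber\\
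&\qquad+6\big[(D-2)W+t\big]U_{tfW}.\label{blocks}
\end{align}
As shown in Appendix~\ref{app:ren}, renormalization amounts to setting $D=4$, using the finite $J$ and $I$, and adding the following terms:
\begin{align}
v^2\delta F_V(x)&=\kappa\big[x(\tfrac23x+h)J_x+3x^2J_h\big]-\kappa^2x^2(2x+h),\nonumber\\
\delta F_G(z)&=-\kappa\Big(\frac{z^2}{W}+\frac{26z+28W}{3}\Big)J_W+\kappa\Big(\frac{z^3}{6W^2}-\frac{5z^2}{3W}+4z-12W\Big)J_z\nonumber\\
&\qquad+\kappa^2\Big(\frac{2z^3}{W}-3z^2-26zW-12W^2\Big),\nonumber\\
\delta Y_{xz}&=\kappa\big[4xJ_x+(\tfrac23z-4x)J_z\big]-\kappa^2z(2x+z),\nonumber\\
v^2\delta F_t&=\kappa\big[4W(W-3t)J_W-12t(W+Z)J_t\big]+\kappa^2\big[3tZ(2t+Z)+6W(t^2-W^2)\big],\nonumber\\
\delta V_2^S&=\kappa(3g_2^2+g_1^2)HJ_0 .\label{extra}
\end{align}

We now turn to Debye screening. The static temporal gauge fields are scalars of the 3d gauge theory of the Matsubara zero modes. The nonzero modes give them the squared masses $\Pi_{1,2}=\frac{11}{6}g_{1,2}^2T^2$ and $\Pi_3=2g_3^2T^2$, which respect 3d gauge invariance. Let $\Phi_1(\Pi)$ and $\Phi_2(\Pi)$ be the one- and two-loop free energies of this theory with scalar mass parameters $\hat\mu_{H,S}^2$. In Eq.~(\ref{scheme}), $\Pi$ counts as one loop. The part of $\Phi_1+\Phi_2$ that is missing there is therefore
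\begin{align}
\R'=\Phi_1(\Pi)-\Phi_1(0)-\sum_i\Pi_i\,\partial_{\Pi_i}\Phi_1(0)+\Phi_2(\Pi)-\Phi_2(0).\label{R1}
\end{align}

For the unbroken gauge fields we also need the squared Debye masses $\tilde\Pi_a$ with their exact one-loop mass dependence. They are the charge susceptibilities of the free gas. Define
\begin{align}
\chi_x=\frac2T\int\frac{d^3p}{(2\pi)^3}|\nu_x|(1+\nu_x),\qquad j_x=-\frac{T\sqrt x}{4\pi}.
\end{align}
Then
\begin{align}
\text{EW phase:}\quad&\tilde\Pi_\gamma=e^2\big(\tfrac{20}{9}T^2+3\chi_W+\tfrac83\chi_t\big),\quad\tilde\Pi_3=g_3^2\big(\tfrac{11}6T^2+\chi_t\big),\nonumber\\
\text{singlet phase:}\quad&\tilde\Pi_{1,2}=g_{1,2}^2\big(\tfrac53T^2+\tfrac12\chi_H\big),\quad\tilde\Pi_3=\Pi_3 .
\end{align}
A light boson has $\chi_x=T^2/3+2j_x+\Or(x)$. Hence $\tilde\Pi_a=\Pi_a+\sigma_a+\Or(g^2m^2)$, where $\Pi_\gamma=s_W^2\Pi_2+c_W^2\Pi_1$. The zero-mode parts are $\sigma_\gamma=6e^2j_W$, $\sigma_{1,2}=g_{1,2}^2j_H$ and $\sigma_3=0$. The term linear in $\sigma_a$ is already contained in $\Phi_2$, so we set
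\begin{align}
\R=\R'-\frac{T}{12\pi}\sum_{a\ \text{unbroken}}\Big(\tilde\Pi_a^{3/2}-\Pi_a^{3/2}-\tfrac32\Pi_a^{1/2}\sigma_a\Big).\label{R2}
\end{align}

To evaluate this, we need the finite part of the 3d sunset and the scalar-vector function of Eq.~(\ref{SSV}) at $D=3$:
\begin{align}
i_{xyz}&=\kappa T^2\left(\ln\frac{\bar\mu}{\sqrt x+\sqrt y+\sqrt z}+\frac12\right),\nonumber\\
K_{xyz}&=-\frac{\Lambda_{xyz}i_{xyz}+(x-y)j_z(j_x-j_y)}{2z}+\frac{j_xj_y+j_z(j_x+j_y)}{2},
\end{align}
with $K_{xx0}=2x\,i_{xx0}+j_x^2/2$. In the EW phase the charged temporal modes have the squared mass $C=W+\Pi_2$. The neutral ones have the mass matrix
\begin{align}
\begin{pmatrix}c_W^2Z+\Pi_2&-s_Wc_WZ\\-s_Wc_WZ&s_W^2Z+\Pi_1\end{pmatrix},
\end{align}
with eigenvalues $N_k$ and unit eigenvectors $(\alpha_k,\beta_k)$. Let $\zeta_k=c_W\alpha_k-s_W\beta_k$. These modes couple to the spatial $W$ with strength $g_2\alpha_k$, and to the Higgs boson through the matrix $Z\zeta_k\zeta_l$. The $\Pi$-dependent two-loop diagrams then sum to
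\begin{align}
\Phi_2(\Pi)&=g_2^2\Big[c_W^2K_{CCZ}+s_W^2K_{CC0}+2\sum_k\alpha_k^2K_{CN_kW}\Big]\nonumber\\
&\quad+\frac1{v^2}\Big[\tfrac12\rho\,j_h-2W^2i_{CCh}-Z^2\sum_{k,l}\zeta_k^2\zeta_l^2\,i_{N_kN_lh}\Big]-\frac{\tau_3^2}{2h},\label{Phi2}\\
\rho&=2Wj_C+Z\sum_k\zeta_k^2j_{N_k},\nonumber\\
\tau_3&=v\big(3\lambda_Hj_h+\tfrac12\lambda_{HS}j_S\big)+(4Wj_W+2Zj_Z+\rho)/v.\nonumber
\end{align}
In the singlet phase they sum to $3g_2^2K_{\Pi_2\Pi_20}+\frac12j_H(3g_2^2j_{\Pi_2}+g_1^2j_{\Pi_1})$. We have again dropped a common gluonic term. With $\Pi_Z=c_W^2\Pi_2+s_W^2\Pi_1$, we arrive at
\begin{align}
\R_{\EW}&=-\frac{T}{12\pi}\Big[2C^{3/2}+\sum_kN_k^{3/2}-2W^{3/2}-Z^{3/2}-3\Pi_2W^{1/2}-\tfrac32\Pi_ZZ^{1/2}\nonumber\\
&\qquad\qquad+\tilde\Pi_\gamma^{3/2}-\Pi_\gamma^{3/2}+8\tilde\Pi_3^{3/2}\Big]+\Phi_2(\Pi)-\Phi_2(0)-3e^2j_Wj_{\Pi_\gamma},\label{REW}\\
\R_S&=-\frac{T}{12\pi}\Big[3\tilde\Pi_2^{3/2}+\tilde\Pi_1^{3/2}+8\Pi_3^{3/2}\Big]+3g_2^2K_{\Pi_2\Pi_20}.\label{RS}
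\end{align}
Each $i_{xyz}$ comes with a pole $\kappa T^2/(4\epsilon)$. Using $\sum_k\alpha_k^2\Lambda_{CN_kW}=W(Z-4C)$, one finds that the coefficients of the $i_{xyz}$ add up to $6g_2^2\Pi_2$ in both $\R_{\EW}$ and $\R_S$. The poles therefore cancel in $\Delta\F$.

\section{Results}\label{sec:results}

Under the assumptions of Sec.~\ref{sec:model}, Eqs.~(\ref{FEW})--(\ref{TCvC}) have the following properties. As usual, orders refer to the weak-coupling expansion, and logarithms are not displayed.

\begin{itemize}
\item[1.] $\Delta\F$, $T_C$ and $v_C$ are finite and exactly independent of $\xi$. No NG resummation is needed.

\item[2.] For $\bar\mu$ of the order of $\max(m,T)$, and uniformly in $m\gtrsim gT$,
\begin{align}
\Delta\F_{\text{exact}}-\Delta\F=\Or\big(g^4m\,(T^3+m^3)\big).\label{error}
\end{align}
The residual $\bar\mu$ dependence is at most of the same order.

\item[3.] Let $1\lesssim v_C/T_C\lesssim1/g$, and let the latent heat $T\partial_T\Delta\F$ have its natural size $m^2T^2$. Then
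\begin{align}
\frac{\delta T_C}{T_C},\quad\frac{\delta(v_C/T_C)}{v_C/T_C}=\Or\left(g^3\,\frac{T_C}{v_C}\right).\label{errorTC}
\end{align}
\end{itemize}

The first property follows from the construction. We have seen that $\F^{[2]}$ is finite and independent of $\xi$. The same identity in the 3d theory shows that $\Phi_{1,2}(\Pi)$ are independent of $\xi$ for every $\Pi$, and the $\tilde\Pi_a$ involve only physical particles. No NG mass appears in any of these expressions.

We derive Eq.~(\ref{error}) in three steps, using the standard separation of momentum scales~\cite{DR}.

(i) {\it $m\gtrsim T$.} The tree-level term is of order $m^4/g^2$. Every loop with momentum $\gtrsim T$, and every insertion of $\Sigma_{H,S}$, costs $g^2$. The omitted terms from such momenta are thus $\Or(g^4m^4)$. The only lighter fields are the static modes of the unbroken gauge fields. They have squared Debye masses $\tilde\Pi_a[1+\Or(g^2)]$ and contribute
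\begin{align}
-\frac{T}{12\pi}\sum_a\tilde\Pi_a^{3/2}+\Or(g^4T^4).\label{ring}
\end{align}
It remains to see that $\R$ has this form. For $\R_S$ this is evident. In $\R_{\EW}$, we expand in $\Pi/m^2$. The heavy one-loop modes leave $\Or(T\Pi^2/m)$. The light eigenvalue is $\Pi_\gamma+\Or(\Pi^2/m^2)$ and cancels the $\Pi_\gamma^{3/2}$ term. Finally, Eq.~(\ref{Phi2}) gives $\Phi_2(\Pi)-\Phi_2(0)=3e^2j_Wj_{\Pi_\gamma}+\Or(g^2T^2\Pi)$. This yields Eq.~(\ref{ring}).

(ii) {\it $gT\lesssim m\ll T$, momenta $\gtrsim m$.} We integrate out the nonzero Matsubara modes and keep all powers of $m/T$. The field-independent term cancels in $\Delta\F$. An $\ell$-loop vertex with $n$ fields and $k$ derivatives has a coefficient of order $g^{n+2\ell-2}T^{4-n-k}$, times powers of $\hat\mu^2/T^2\sim m^2/T^2$. Here an insertion of $\Sigma_{H,S}$ counts as a loop. The fields scale as $m/g$ and the derivatives as $m$. Relative to a tree vertex, this hard vertex is therefore at most of order
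\begin{align}
g^{2\ell}(m/T)^{n+k-4}.\label{vertex}
\end{align}
The $Z_2$ symmetry and the absence of chemical potentials exclude $n+k=1$ and $3$. The leading one-loop vertices with $n+k=2$ are the thermal masses. The scalar ones cancel the insertions of $\Sigma_{H,S}$, and we keep the $\Pi_i$ in the propagators. By Eq.~(\ref{vertex}), every other hard vertex is at most of order $\eta^\ell$, where
\begin{align}
\eta=g^2T/m\lesssim g .
\end{align}
For $\ell=1$ it is at most of order $g^2$. A 3d loop with momentum of order $m$ also costs $\eta$.

Define the weight $w$ of a diagram as the number of its 3d loops plus the number of loops in its hard vertices. The diagram is $\Or(\eta^wm^4/g^2)$, so all diagrams with $w\geq3$ are $\Or(g^4T^3m)$. There are three kinds with $w\leq2$. Those without a 3d loop do not involve $\Pi$ and are fully contained in $\F^{[2]}$. Those without a hard vertex are fully contained in $\F^{[2]}+\R'$. The rest have one 3d loop and one one-loop vertex. They are of order $g^2Tm^3$, and $\F^{[2]}$ contains them at $\Pi=0$. Their $\Pi$ dependence is $\Or(g^2Tm\Pi)=\Or(g^4T^3m)$.

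(iii) {\it $gT\lesssim m\ll T$, momenta $\ll m$.} The magnetic scale $g^2T$ contributes at $\Or(g^6T^4)$~\cite{Linde}. If $m\sim gT$ there is no other scale, and the sum in Eq.~(\ref{R2}) is $\Or(g^5T^4)$, which is within Eq.~(\ref{error}). If $m\gg gT$, each unbroken temporal field contributes $-TM^3/(12\pi)$ from momenta of order $gT$, where $M$ is its screening mass. The weight counting gives
\begin{align}
M^2=N+\sigma+\sigma'+\Or(\eta^2m^2),\qquad\eta^2m^2=g^4T^2 .
\end{align}
Here $N\sim g^2T^2$ is the weight-zero value, $\sigma\sim g^2Tm$ comes from one 3d loop, and $\sigma'\sim g^2m^2$ comes from one hard vertex. The remainder changes the free energy by $\Or(g^5T^4)$.

The terms $N^{3/2}+\frac32N^{1/2}\sigma$ of $M^3$ are contained in $\R'$. The other terms contribute $\Or(g^3T^2m^2)$. They are supplied by the sum in Eq.~(\ref{R2}), which uses $\Pi_a$ for $N$ and evaluates $\sigma$ and $\sigma'$ at $\Pi=0$ and zero momentum. These replacements cause a relative error of order $\Pi/m^2$, and hence an absolute error of $\Or(g^5T^4)$.

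Two loops at the scale $gT$ give $g^4T^4[1+\Or(m/T)]$. The leading part is either contained in $\Phi_2$ or common to the two phases, and the correction is $\Or(g^4T^3m)$. Further loops give $\Or(g^5T^4)$. Since $g^5T^4\lesssim g^4T^3m$, Eq.~(\ref{error}) follows.

The exact $\Delta\F$ does not depend on $\bar\mu$. The scale dependence of our approximation is therefore opposite to that of the omitted terms, which completes the second property.

For the third property we have $m\lesssim T$. Dividing Eq.~(\ref{error}) by the latent heat gives $\delta T_C/T_C\sim g^4T/m\sim g^3T/v$. A derivative of an omitted term with respect to $\mu_H^2$ costs $1/m^2$. At fixed $T$, the relative error of $v_C^2\sim m^2/g^2$ is thus $(g^4T/m)(gT/m)^2$. The shift of $T_C$ induces an error of the same order, because $\partial\ln v^2/\partial\ln T\sim(gT/m)^2$. This establishes Eq.~(\ref{errorTC}).

\begin{table}[t]
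\begin{tabular}{lccc}
\hline\hline
Method&~$\xi$ independent~&~$v_C\sim T_C$~&~$v_C\sim T_C/g$~\\
\hline
One loop with daisy resummation&no&$g^2$&$g^2$\\
PRM scheme at $\Or(\hbar)$&yes&$1$&$g^2$\\
Two loops, super-renormalizable 3d theory&yes&$g^3$&$1$\\
Eqs.~(\ref{FEW}) and (\ref{FS})&yes&$g^3$&$g^4$\\
\hline\hline
\end{tabular}
\caption{Order of the relative error of $T_C$ at given $\overline{\text{MS}}$ parameters.}
\label{tab}
\end{table}

Table~\ref{tab} applies the same counting to the earlier methods. One-loop calculations miss the weight-two terms, of order $g^2m^2T^2$. The $\Or(\hbar)$ PRM scheme also misses $\mathcal D^2\F_0/2\sim g^2T^4$. The super-renormalizable 3d theory misses operators of dimension six, which gives a relative error of order $(m/T)^4$. This exceeds our error for $m/T\gg g^{4/5}$. More loops or lattice simulations within that theory cannot remove it, and at $m\sim T$ no finite number of additional operators restores the parametric accuracy.

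The expansion point can be moved without loss of accuracy. Let $\Sigma_{H,S}\to\Sigma_{H,S}+\delta_{H,S}$ with $\delta=\Or(g^2m(T+m))$, separately in each phase. Then $\delta$ is a new vertex of weight one, and it is accounted for in $\R$ by the replacement $\tau_3\to\tau_3-\delta_Hv$. In step (ii), the omitted field-independent terms now differ by $\Or(g^2T^2\delta)$, which is within Eq.~(\ref{error}). For $m\gtrsim T$ one may in particular take $\Sigma_{H,S}=0$. This gives the $\Or(\hbar^2)$ PRM scheme with the ring term (\ref{ring}).

We close this section with four analytic checks. A fifth one, the cancellation of the ultraviolet poles, is given in Appendix~\ref{app:ren}.

(a) At high temperature the $g^2T^4$ terms must be equal in the two phases. Replace all bosonic $J_x$ by $J_0$ and all fermionic ones by $-J_0/2$. Both phases then contain $\frac52(9g_2^2+5g_1^2+24g_3^2)J_0^2$. The other terms are
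\begin{align}
V_2^{\EW}/J_0^2&\to-\tfrac34\lambda_H+\tfrac34\lambda_S+\tfrac14\lambda_{HS}+\tfrac{51}8g_2^2+\tfrac18g_1^2+3y_t^2,\nonumber\\
V_2^{S}/J_0^2&\to6\lambda_H+\tfrac34\lambda_S+\lambda_{HS}+\tfrac{39}4g_2^2+\tfrac54g_1^2+\tfrac{15}2y_t^2 .
\end{align}
Also $\tau-\Sigma_Hv\to-3\lambda_HvJ_0$ and $\tau_S-\Sigma_Sv_S\to0$. The remaining two-loop terms of $\Delta\F$ thus give $\frac32\Sigma_HJ_0-\frac94\lambda_HJ_0^2$, which cancels $V_2^{\EW}-V_2^S$.

(b) Terms of order $g^2T^3m$ may come only from the Debye masses. Insert $J_x=J_0+j_x$ for the massive bosons in Eq.~(\ref{FEW}). The coefficients of $J_0j_h$ and $J_0j_S$ vanish. That of $J_0j_W$ is $(\frac14+\frac94+\frac{15}2+12)g_2^2=22g_2^2$, from $F_V$, the tadpole, $F_G$ and the fermions. That of $J_0j_Z$ is $11g_Z^2(c_W^4+s_W^4)$. The sum is $\Pi_2j_W+\frac12\Pi_Zj_Z$, which is precisely the term subtracted in Eq.~(\ref{REW}).

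(c) The QCD running of $y_t$ is a major source of the one-loop scale uncertainty. We have $\partial J_x/\partial\ln\bar\mu=-2\kappa x$ and $\partial I_{xyz}/\partial\ln\bar\mu=2\kappa(J_x+J_y+J_z)-2\kappa^2(x+y+z)$. The renormalized $Y_{t0}$ therefore satisfies
\begin{align}
4g_3^2\frac{\partial Y_{t0}}{\partial\ln\bar\mu}=-96\kappa g_3^2\,tJ_t+32\kappa^2g_3^2t^2 .
\end{align}
The first term cancels the running of $V_1$, because $\partial V_1/\partial t=-6J_t$ and $dt/d\ln\bar\mu\supset-16\kappa g_3^2t$. The second cancels the running $d\lambda_H/d\ln\bar\mu\supset-32\kappa^2g_3^2y_t^4$ in $V_0$. Both cancellations hold for every value of $t/T^2$.

(d) For $T\ll m$ the massive particles must decouple. With $\Sigma_{H,S}=0$, the terms linear in $J_0$ and $J_f$ cancel within each renormalized function. For example, the coefficient of $J_0$ in $Y_{t0}$ is $-4J_t+4\kappa t\ln(t/\bar\mu^2)-4\kappa t\to0$. Let $\Delta V$ be the amount by which the singlet vacuum lies above the EW vacuum at $T=0$. Up to terms of $\Or(g^4)$ and powers of $T/m$, Eq.~(\ref{TCvC}) becomes
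\begin{align}
\frac{\Delta V}{T_C^4}&=\frac{11\pi^2}{60}-\frac{1}{144}\Big(\frac{57}2g_2^2+\frac{25}2g_1^2+10g_3^2-\frac{50}3e^2\Big)\nonumber\\
&\quad+\frac1{12\pi}\Big\{\big(\tfrac53\big)^{3/2}(3g_2^3+g_1^3)-\big(\tfrac{20}9\big)^{3/2}e^3+8\Big[2^{3/2}-\big(\tfrac{11}6\big)^{3/2}\Big]g_3^3\Big\}.
\end{align}
The right-hand side is the pressure difference of the two massless plasmas in units of $T^4$, as it should be.

\section{Conclusion and discussions}\label{sec:conclusion}

We have obtained the resummed two-loop free energies for the two-step EWPT in the $Z_2$ singlet model, without expanding in $m/T$. The scheme joins the HT and PRM methods compared in Ref.~\cite{CLS} and supplies the $\Or(\hbar^2)$ and daisy terms called for there. It has no gauge dependence and needs no NG prescription. The error and the scale dependence of $T_C$ and $v_C/T_C$ are reduced from $\Or(g^2)$ to $\Or(g^3T_C/v_C)$. At $v_C\sim T_C$ this is the order already reached by two-loop dimensional reduction. For stronger transitions our error decreases, whereas that of dimensional reduction grows.

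These statements are parametric. We have made no numerical scan and quote no percentage uncertainty. The estimates deteriorate as $\lambda_{HS}\to2\sqrt{\lambda_H\lambda_S}$, where one scalar in each phase becomes light. In particular, they do not cover the weak end of the scan in Ref.~\cite{CLS}, where the HT potential has no barrier. We have also taken the $\overline{\text{MS}}$ parameters as given. To keep our accuracy, their relation to measured quantities is needed at one loop for $m\sim gT$ and at two loops for $m\sim T$.

Finally, $T_C$ and $v_C$ are equilibrium quantities. Whether a very strong transition completes, and whether the sphalerons decouple, are separate questions. The shift used in Eq.~(\ref{scheme}) also applies to inhomogeneous saddle points, and it would be interesting to use it for both.

\appendix

\section{Reduction of the two-loop diagrams}\label{app:red}

In this appendix $J$ and $I\equiv I_{xyz}$ are unsubtracted. The momenta $P+Q+R=0$ carry the squared masses $x,y,z$. We write $\langle O\rangle$ for the sunset with numerator $O$, and $\Gamma=P^2Q^2-(P\cdot Q)^2$, which is symmetric in the three momenta. We only cancel numerators against propagators, shift or reflect momenta, and drop sum-integrals of polynomials. These steps are valid at any temperature. They give
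\begin{align}
\langle2P\cdot Q\rangle&=U_{xyz},\qquad\langle P^2Q^2\rangle=xyI-J_z(xJ_x+yJ_y),\qquad\langle\Gamma\rangle=-\tfrac14G_{xyz},\nonumber\\
\langle(P^2-Q^2)^2\rangle&=(x-y)^2I+(x-y)J_z(J_x-J_y)-zJ_z(J_x+J_y),\nonumber\\
\langle(P^2+Q^2)P\cdot Q\rangle&=J_z(xJ_x+yJ_y)-\tfrac12(x+y)U_{xyz},\nonumber\\
\langle R^2\Gamma\rangle&=xyJ_xJ_y-X_{xy}+\tfrac14zG_{xyz}.
\end{align}
Here $X_{xy}$ is the sum-integral of $(P\cdot Q)^2/[(P^2+x)(Q^2+y)]$. It cannot be reduced by Lorentz averaging at $T\neq0$, but it will cancel. The massive vector propagator is $(\delta_{\mu\nu}+P_\mu P_\nu/x)/(P^2+x)$.

{\it Scalars.} The vertices $\lambda_{ijk}\phi_i\phi_j\phi_k/3!$ and $\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l/4!$ give $-\frac1{12}\lambda_{ijk}^2I_{ijk}+\frac18\lambda_{iijj}J_iJ_j$. These are the first lines of Eqs.~(\ref{V2EW}) and (\ref{V2S}).

{\it Higgs boson and vectors.} Each real vector of squared mass $x$ gives the figure-eight $(D-1)xJ_xJ_h/(2v^2)$. It also gives a sunset, equal to $-x^2/v^2$ times
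\begin{align}
\Big\langle D-1+\frac{(P^2+x)(Q^2+y)-\Gamma}{xy}\Big\rangle=(D-1)I+\frac{G_{xyz}}{4xy}
\end{align}
at $y=x$ and $z=h$. The sum is $F_V(x)$.

{\it Two scalars and a vector.} Per unit squared gauge coupling, a pair of real scalars $x,y$ and a vector $z$ give
\begin{align}
&-\frac12\Big\langle2P^2+2Q^2-R^2+\frac{(P^2-Q^2)^2}{z}\Big\rangle+\frac{D-1}{2}J_z(J_x+J_y)\nonumber\\
&\quad=-\frac{\Lambda_{xyz}I+(x-y)J_z(J_x-J_y)}{2z}+\frac{J_xJ_y+(D-2)J_z(J_x+J_y)}2 .\label{SSV}
\end{align}
For $x=y=H$ and $z\to0$, this is the square bracket in Eq.~(\ref{V2S}).

{\it Three vectors.} The cubic vertex $V_{\mu\nu\rho}=\delta_{\mu\nu}(P-Q)_\rho+\text{cyc}$ obeys
\begin{align}
P_\mu V_{\mu\nu\rho}=(R^2\delta_{\nu\rho}-R_\nu R_\rho)-(Q^2\delta_{\nu\rho}-Q_\nu Q_\rho).
\end{align}
Its square, contracted with the three propagator numerators, is therefore
\begin{align}
\mathcal N=3(D-1)(P^2+Q^2+R^2)+\sum_{\text{cyc}}\left[\frac{(D-1)(P^2-Q^2)^2+2\Gamma}{z}+\frac{R^2\Gamma}{xy}\right].
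\end{align}
For three real vectors with coupling $g_V$, the sunset and the figure-eights add up to $-g_V^2/2$ times
\begin{align}
&\langle\mathcal N\rangle-\sum_{\text{cyc}}\Big[(D^2-3D+3)J_xJ_y-\frac{X_{xy}}{xy}\Big]=\frac{\Lambda_{xyz}G_{xyz}}{4xyz}\nonumber\\
&\quad+(D-1)\sum_{\text{cyc}}\Big[\Big(\frac{(x-y)^2}{z}-3z\Big)I+\frac{x-y}{z}J_z(J_x-J_y)-(D-3)J_xJ_y\Big].
\end{align}
The $X_{xy}$ have canceled. Setting $x=y=W$ gives $F_G(z)$, with $g_V=g_2c_W$ for the $Z$ boson and $g_V=e$ for the photon.

{\it Fermions.} The top-Higgs diagram is
\begin{align}
\frac{3t}{v^2}\langle2t+2P\cdot Q\rangle=\frac{3t}{v^2}\big[(4t-h)I_{tth}+J_t^2-2J_tJ_h\big].
\end{align}
An ordered pair of Dirac fermions $x,y$ with chiral couplings $g_{L,R}$ to a vector $z$ gives
\begin{align}
&-\Big\langle(g_L^2+g_R^2)\Big[(2-D)P\cdot Q+\frac{2P^2Q^2+(P^2+Q^2)P\cdot Q}{z}\Big]+2g_Lg_R\sqrt{xy}\Big(D+\frac{R^2}{z}\Big)\Big\rangle\nonumber\\
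&\quad=\frac{g_L^2+g_R^2}{2}\Big[\Big(D-2+\frac{x+y}{z}\Big)U_{xyz}-\frac{4xyI-2J_z(xJ_x+yJ_y)}{z}\Big]\nonumber\\
&\qquad-2g_Lg_R\sqrt{xy}\Big[(D-1)I+\frac{J_xJ_y}{z}\Big].
\end{align}
For $x=y$ this equals $\frac12(g_L^2+g_R^2)Y_{xz}+(g_L-g_R)^2x[(D-1)I+J_x^2/z]$. Summing over the SM charges gives the $Y$ terms in Eqs.~(\ref{V2EW}) and (\ref{V2S}). The function $F_t$ collects the top-Higgs diagram, the $tbW$ diagram, and the $ttZ$ term with $(g_L-g_R)^2=Z/v^2$. In the singlet phase, each of the four real doublet components gives $\frac32y_t^2U_{ffH}$.

For $x=y$ and vector-like couplings, the terms generated by $R_\mu R_\nu/z$ cancel identically in the last three classes of diagrams. The limit $z\to0$ thus gives the result for a massless gauge boson. The remaining term of Eq.~(\ref{V2S}) is the known Yang-Mills contribution $\frac14(D-2)^2g^2N(N^2-1)J_0^2$ for SU($N$)~\cite{Kapusta}, at $N=2$.

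\section{Renormalization}\label{app:ren}

We first expand about the minimum of the bare potential, and then express the bare parameters through the $\overline{\text{MS}}$ ones. The tree-level term produces only poles. The one-loop term produces $\frac12\sum_xn_x(D)\,\delta x\,\bm J_x$, where each $\delta x$ is a pure pole. Here $n_x(D)\propto D-1$ for massive vectors and is constant otherwise. Part of $\delta x$ is the shift of the vacuum expectation value that cancels the pole of the tadpole. Up to pure poles, it turns the reducible diagram into $-\tau^2/(2h)$ with the finite $\tau$, and likewise for $\tau_S$. From now on $\delta x$ denotes the remaining part.

Insert Eq.~(\ref{poles}) into $V_2$, and let $a_x(D)$ be the coefficient of $\kappa J_x/\epsilon$. Finiteness requires $\delta x=-2\kappa a_x(4)/[\epsilon\,n_x(4)]$. This leaves the finite term
\begin{align}
-2\kappa\,n_x\frac{d}{dD}\Big(\frac{a_x}{n_x}\Big)\Big|_{D=4}J_x .\label{rule}
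\end{align}
A term $c(D)\bm I_{xyz}$, in which $c$ is always linear in $D$, also leaves the polynomial $\kappa^2c'(x+y+z)$. A term $c(D)\bm J_x\bm J_y$ leaves $2\kappa^2c''xy$. From Eq.~(\ref{blocks}) we read off
\begin{align}
v^2F_V(x):\quad&a_x=x^2+\tfrac32xh-(D-1)\big(2x^2+\tfrac12xh\big),\nonumber\\
&a_h=\tfrac32xh-\tfrac14h^2-\tfrac32(D-1)x^2,\nonumber\\
F_G(z):\quad&a_W=-\frac{(z-4W)(3z+2W)}{2W}+(D-1)\Big[\frac{2z^2}{W}-8z-12W+2(D-3)(W+z)\Big],\nonumber\\
&a_z=\frac{z(z-4W)(z-6W)}{4W^2}+(D-1)\Big[\frac{2z^2}{W}-9z+2(D-4)W\Big],\nonumber\\
Y_{xz}:\quad&a_x=-2(D+2)x,\qquad a_z=(D-2)(2x-z)-4x,\nonumber\\
v^2F_t:\quad&a_t=6t\big[3t+(D-1)Z+(D-4)W\big],\qquad a_h=3t(6t-h),\nonumber\\
&a_W=6\big[(D-2)W+t\big](2t-W)-12t^2,\qquad a_Z=3(D-1)tZ .
\end{align}
The square bracket of Eq.~(\ref{V2S}) has $a_0=(4-D)H$. Applying the above rules gives Eq.~(\ref{extra}).

The poles obtained in this way can be compared with the known counterterms. All $a_0(4)$ and $a_f(4)$ vanish, so the massless particles need no mass counterterm. Writing $\delta x=\kappa xb_x/\epsilon$ and summing over Eq.~(\ref{V2EW}), we find
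\begin{align}
b_W&=-\tfrac{19}{6}g_2^2-\gamma,\qquad b_Z=\tfrac{41}{6}s_W^2g_1^2-\tfrac{19}{6}c_W^2g_2^2-\gamma,\nonumber\\
b_t&=\tfrac92y_t^2-8g_3^2-\tfrac94g_2^2-\tfrac{17}{12}g_1^2-\gamma,\qquad\gamma=3y_t^2-\tfrac94g_2^2-\tfrac34g_1^2 .
\end{align}
These reproduce the one-loop beta functions of $g_2$, $g_Z$ and $y_t$. The common term $-\gamma$, together with the tadpole shift, reproduces the counterterm of $v^2=\mu_H^2/\lambda_H$.

\end{document}
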